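\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}

\numberwithin{equation}{section}

\newcommand{\expe}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\play}{\mathfrak{p}}
\newcommand{\ota}{^{(\tau)}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\io}{\int_{\Omega}}
\DeclareMathOperator*{\supess}{sup\,ess}
\DeclareMathOperator*{\infess}{inf\,ess}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
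\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Regularity and sharp exponential stabilization in a porous medium model with degenerate hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mass balance in an unsaturated porous medium with Preisach hysteresis in the pressure-saturation relation degenerates at every turning point of the pressure. For an isolated medium, Gavioli and Krej\v c\'{\i} proved well-posedness and convergence to equilibrium in $L^q$, without a rate, for convexifiable operators and compatible initial data. We remove both assumptions. In every space dimension and for every bounded initial pressure there is a unique solution. It is continuous for positive times, and pressure and memory converge uniformly at an explicit and optimal exponential rate. If the operator is convexifiable, or if its density is Lipschitz continuous, then the time derivative and the Laplacian of the pressure become bounded instantly and decay exponentially. We also characterize the data for which the time derivative is bounded up to the initial time.
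\end{abstract}

\section{Introduction}\label{sec:intr}

Let $\Omega\subset\real^N$, $N\in\nat$, be a bounded connected open set of class $C^{1,1}$ with outward normal $\mathbf n$. We study the equation
\begin{equation}\label{e0}
s_t-\Delta u=0,\qquad s=G[u]\qquad\text{in }\Omega\times(0,\infty)
\end{equation}
for the pressure $u$ and the saturation $s$ of a fluid in a porous body, where $G$ is a Preisach operator. It is coupled with the conditions
\begin{equation}\label{e1}
\nabla u\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad u(x,0)=u_0(x),
\end{equation}
and with a prescribed initial memory of $G$. For the physical background see \cite{vis,colli}. Formally, \eqref{e0} reads $a\,u_t=\Delta u$, where $a(x,t)$ is the slope of the current hysteresis branch. This slope is bounded, but it has no regularity in $x$, and it drops to zero at each \emph{turning point}, that is, whenever $u_t$ changes sign. The natural energy estimate therefore controls $s_t$ and not $u_t$.

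If a term $cu_t$ with $c>0$ is added, the problem belongs to the classical theory \cite{vis,hilp,ls}; see \cite{xc} for recent numerical analysis. The long-time behaviour of a Neumann problem with an additional non-hysteretic term under the time derivative was described for $N=2,3$ by Eleuteri and Krej\v c\'{\i} \cite{ele}. The degenerate equation was solved by Gavioli and Krej\v c\'{\i} \cite{colli} under two assumptions. The operator $G$ has to be \emph{convexifiable}, and the initial memory has to be \emph{compatible} with $\Delta u_0\in L^\infty(\Omega)$. The same authors later treated models with hysteresis-dependent permeability \cite{perm}, gravity \cite{grav}, and bounded speed of propagation \cite{speed}. The strongest result we know for \eqref{e0}--\eqref{e1} is the main theorem of their paper \cite{long}. Under the same two assumptions, it gives a unique solution with $u_t$ in an Orlicz space which locally coincides with $L^{1+2/N}$, and convergence of pressure and memory in $L^q(\Omega)$, $q<\infty$, as $t\to\infty$. The norm of $\nabla u$ in $L^2(\Omega)$ is shown there to decay exponentially, but no rate is obtained for the pressure or the memory.

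We improve this theorem in three directions. Existence and uniqueness hold without convexifiability and without compatibility, for all $u_0\in L^\infty(\Omega)$. In the same generality, the convergence is uniform and has a sharp exponential rate. Finally, for a class of operators which contains the convexifiable ones and those with Lipschitz continuous density, the exponent $1+2/N$ is replaced by $\infty$.

The time discretization and the idea of testing the differentiated equation by a function of the time increment are taken from \cite{colli,long}. Uniqueness rests on Hilpert's inequality \cite{hilp}, which we need for inputs that are only continuous. We also use the iteration methods of De Giorgi and Moser, see \cite{gt,lsu}. The main new step is a modulus of continuity for the discrete solutions. It replaces convexity as the source of compactness, and later it allows us to absorb a critical term in the estimate of $u_t$.

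The paper is organized as follows. Section~\ref{sec:stat} contains the definitions and the main Theorems~\ref{t1} and~\ref{t2}. The discrete scheme is set up in Section~\ref{disc}, energy estimates are derived in Section~\ref{pres}, and the modulus of continuity in Section~\ref{cont}. Existence and uniqueness are proved in Section~\ref{limi}, and exponential stabilization in Section~\ref{sec:asym}. The bounds for $u_t$ are obtained in Section~\ref{conv}.

\section{Statement of the problem}\label{sec:stat}

We denote by $\|\cdot\|_q$ and $\|\cdot\|_{2,q}$ the norms in $L^q(\Omega)$ and $W^{2,q}(\Omega)$, and by $\langle w\rangle_S$ the mean value of $w$ over a set $S$. The Preisach operator is written in terms of plays as in \cite{book,long}.

\begin{definition}\label{dpr}
Let $\Lambda>0$. A \emph{memory curve} is a function on $[0,\infty)$ which is Lipschitz continuous with constant $1$ and vanishes on $[\Lambda,\infty)$. An \emph{initial memory distribution} is a measurable function $\lambda$ on $\Omega\times[0,\infty)$ such that $\lambda(x,\cdot)$ is a memory curve for a.\,e.\ $x$. We put $u_0(x)=\lambda(x,0)$. For an absolutely continuous input $u(x,\cdot)$ with $u(x,0)=u_0(x)$ and $|u|\le\Lambda$, the \emph{play} $\xi^r=\play_r[\lambda,u]$ with threshold $r\ge0$ is the solution of
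\[
|u-\xi^r|\le r,\qquad \xi^r_t(u-\xi^r-z)\ge0\ \text{ a.\,e.}\ \ \forall z\in[-r,r],\qquad \xi^r(x,0)=\lambda(x,r).
\]
The \emph{Preisach operator} with measurable density $\rho$ and offset $\bar G\in\real$ is
\begin{equation}\label{e3}
G[u](x,t)=\bar G+\int_0^\Lambda\psi(x,r,\xi^r(x,t))\dd r,\qquad \psi(x,r,\xi)=\int_0^\xi\rho(x,r,v)\dd v.
\end{equation}
\end{definition}

Every $u_0$ with $\|u_0\|_\infty\le\Lambda$ occurs in this way, for instance with $\lambda(x,r)=u_0(x)(1-r/\Lambda)^+$. We often omit the arguments $x$ and $r$. The following facts are classical, see \cite[Chapter~II]{book} or \cite[Chapter~2]{BS}.

\begin{proposition}\label{pplay}
If $u$ is monotone on $[t_1,t_2]$, then
\begin{equation}\label{mono}
\xi^r(t_2)=\min\{u(t_2)+r,\max\{\xi^r(t_1),u(t_2)-r\}\}.
\end{equation}
The mapping $u\mapsto\xi^r$ is Lipschitz continuous with constant $1$ in the norm of $C[0,T]$, so that $\play_r$ and $G$ extend to continuous inputs. For continuous inputs with $|u|\le\Lambda$ the following holds.
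\begin{itemize}
\item[{\rm(i)}] For each $t$, the function $r\mapsto\xi^r(t)$ is a memory curve, and $\xi^0=u$.
\item[{\rm(ii)}] The function $\xi^r$ is non-increasing on every interval where $u-\xi^r<r$, and non-decreasing on every interval where $u-\xi^r>-r$.
\item[{\rm(iii)}] If $m\le u\le M$ on $[t_1,t_2]$, then
\begin{equation}\label{range}
\min\{\xi^r(t_1),m+r\}\le\xi^r(t_2)\le\max\{\xi^r(t_1),M-r\},
\end{equation}
and in particular $|\xi^r(t_2)-\xi^r(t_1)|\le M-m$.
\end{itemize}
\end{proposition}

Properties (i)--(iii) follow from \eqref{mono} for piecewise linear inputs, and by uniform approximation in general. Our standing assumption is the following.

\begin{hypothesis}\label{hyr}
There exist $\rho_1\ge\rho_0>0$ and $r_1\in(0,\Lambda]$ such that, for a.\,e.\ $(x,r,v)\in\Omega\times(0,\Lambda)\times(-\Lambda,\Lambda)$,
\[
0\le\rho(x,r,v)\le\rho_1,\qquad \rho(x,r,v)\ge\rho_0\ \text{ if }r<r_1.
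\]
\end{hypothesis}

The \emph{regular} operators of \cite{colli,long} satisfy it for every $\Lambda$, with $r_1=\Lambda$. Let $\mu_1$ be the first positive eigenvalue of $-\Delta$ in $\Omega$ with the Neumann condition, and put
\begin{equation}\label{mu}
A\coloneqq\supess_{x\in\Omega}\int_0^\Lambda\supess_{|v|<\Lambda}\rho(x,r,v)\dd r,\qquad \mu\coloneqq\frac{\mu_1}{A}.
\end{equation}

By a \emph{solution} of \eqref{e0}--\eqref{e1} we mean a measurable function $u$ with $|u|\le\Lambda$ such that $u(x,\cdot)\in C[0,\infty)$ and $u(x,0)=u_0(x)$ for a.\,e.\ $x$, the derivatives $\nabla u$ and $G[u]_t$ are square integrable on $\Omega\times(t_0,T)$ whenever $0<t_0<T$, and
\begin{equation}\label{e0v}
\io\big(G[u]_t\,\vp+\nabla u\cdot\nabla\vp\big)\dd x=0\qquad\forall\vp\in W^{1,2}(\Omega),\ \text{for a.\,e. }t>0.
\end{equation}

\begin{theorem}\label{t1}
Let Hypothesis~\ref{hyr} hold. For every initial memory distribution $\lambda$, Problem \eqref{e0}--\eqref{e1} has a unique solution $u$, and the following statements hold.
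\begin{itemize}
\item[{\rm(i)}] We have $u\in C(\bar\Omega\times(0,\infty))$, $\nabla u\in L^2(\Omega\times(0,\infty);\real^N)$, and
\[
\nabla u\in L^\infty(t_0,\infty;L^2(\Omega;\real^N)),\qquad \Delta u=G[u]_t\in L^2(\Omega\times(t_0,\infty))
\]
for all $t_0>0$, and also for $t_0=0$ if $u_0\in W^{1,2}(\Omega)$.
\item[{\rm(ii)}] There exist $\bar u\in\real$ and a memory distribution $\bar\lambda$ with $\bar\lambda(x,0)=\bar u$ such that
\begin{equation}\label{rate}
\|u(\cdot,t)-\bar u\|_\infty+\sup_{r\ge0}\|\play_r[\lambda,u](\cdot,t)-\bar\lambda(\cdot,r)\|_\infty\le C\expe^{-\mu t}\qquad\forall t\ge0,
\end{equation}
where $C$ depends only on $\Omega$, $\Lambda$, and $A$.
\item[{\rm(iii)}] The exponent is optimal: for every $\Omega$ and $\Lambda$ there exist $\rho$ and $\lambda$ as above such that $u(x,t)=\expe^{-\mu t}u_0(x)\not\equiv0$.
\end{itemize}
\end{theorem}

By \eqref{e3}, the saturation converges uniformly at the same rate.

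To state the second result, recall that by \eqref{mono} we have $G[u](x,t)=B(u(x,t))$ on each interval where $u(x,\cdot)$ is monotone. The function $B$ depends on $x$ and on the previous history, and is called an ascending or descending \emph{branch}. We write $B[w,w']=(B(w')-B(w))/(w'-w)$.

\begin{definition}\label{dsc}
The operator $G$ is \emph{semiconvex} if there exist $\beta>0$ and $K\ge0$ such that
\begin{equation}\label{semi}
\big(1+K|w_3-w_1|\big)B[w_2,w_3]\ge B[w_1,w_2]+\beta|w_3-w_1|
\end{equation}
for a.\,e.\ $x$, for every branch $B$ generated by a piecewise linear input with values in $[-\Lambda,\Lambda]$, and for any three distinct values $w_1,w_2,w_3$ which the input takes in this order along the branch.
\end{definition}

For $K=0$, this says that ascending branches are uniformly convex and descending branches are uniformly concave. The \emph{convexifiable} operators of \cite{colli,long} have the form $G=P\circ g$, where $P$ is a Preisach operator satisfying \eqref{semi} with $K=0$, and $g:[-\Lambda,\Lambda]\to[-\Lambda,\Lambda]$ is a $C^2$ function with $g'\ge g_*>0$ and $|g''|\le\bar g$.

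\begin{proposition}\label{psc}
Under Hypothesis~\ref{hyr}, the operator $G$ is semiconvex if it is convexifiable. It is also semiconvex if $v\mapsto\rho(x,r,v)$ is Lipschitz continuous on $[-\Lambda,\Lambda]$, uniformly in $(x,r)$.
\end{proposition}

The depth of the initial memory in the ascending and in the descending direction is
\[
r_\pm(x)\coloneqq\max\{r\ge0:\ \lambda(x,r)=u_0(x)\mp r\}\in[0,\Lambda].
\]
Note that $\lambda(x,r)=u_0(x)\mp r$ for all $r\le r_\pm(x)$.

\begin{theorem}\label{t2}
Let Hypothesis~\ref{hyr} hold, let $G$ be semiconvex, and let $u$ be the solution from Theorem~\ref{t1}.
\begin{itemize}
\item[{\rm(i)}] For all $t_0>0$, $q<\infty$, and $\mu'<\mu$ there exists $C>0$ such that for a.\,e.\ $t>t_0$
\begin{equation}\label{rate2}
\|u(\cdot,t)-\bar u\|_{2,q}\le C\expe^{-\mu t},\qquad \|u_t(\cdot,t)\|_\infty+\|\Delta u(\cdot,t)\|_\infty\le C\expe^{-\mu't}.
\end{equation}
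\item[{\rm(ii)}] We have $u_t\in L^\infty(\Omega\times(0,\infty))$ if and only if there exists $L>0$ such that
\begin{equation}\label{comp}
u_0\in W^{2,2}(\Omega),\quad \nabla u_0\cdot\mathbf n=0\ \text{ on }\partial\Omega,\quad -Lr_-\le\Delta u_0\le Lr_+\ \text{ a.\,e.\ in }\Omega.
\end{equation}
In this case \eqref{rate2} holds with $t_0=0$.
\end{itemize}
\end{theorem}

The compatibility hypothesis of \cite{long} amounts to \eqref{comp} with $r_\pm^2$ in place of $r_\pm$, and hence implies \eqref{comp}. Under the assumptions of \cite{long} we thus get $u_t\in L^q(\Omega\times(0,\infty))$ for all $q\in[1,\infty]$, so that the main theorem of \cite{long} is contained in Theorems~\ref{t1} and~\ref{t2}. It is suggested in \cite{colli,long} that no solution should be expected if $\Delta u_0\ne0$ and the process starts at a turning point, $r_+=r_-=0$. We see that a solution does exist, as long as $\lambda(\cdot,0)=u_0$. What is lost is the boundedness of $u_t$ near $t=0$. We do not decide whether $u_t$ is integrable without semiconvexity, or whether $\mu'=\mu$ is admissible in \eqref{rate2}.

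\section{Time discretization}\label{disc}

We use the scheme of \cite{colli,long}. Given $\tau\in(0,1/2)$, we put $\xi_0^r=\lambda(\cdot,r)$ and look for $u_i\in W^{1,2}(\Omega)$, $i\in\nat$, such that
\begin{equation}\label{dis1}
\io\Big(\frac{s_i-s_{i-1}}{\tau}\,\vp+\nabla u_i\cdot\nabla\vp\Big)\dd x=0\qquad\forall\vp\in W^{1,2}(\Omega),
\end{equation}
where
\begin{equation}\label{dis2}
\xi_i^r=\min\{u_i+r,\max\{\xi_{i-1}^r,u_i-r\}\},\qquad s_i=\bar G+\int_0^\Lambda\psi(\xi_i^r)\dd r,
\end{equation}
the last formula being used also for $i=0$. With $c_0=\rho_0r_1/(8\Lambda)$ we have
\begin{equation}\label{c0}
\rho_0\int_0^{r_1}(h-2r)^+\dd r\ge c_0h^2\qquad\forall h\in[0,2\Lambda],
\end{equation}
as the integrand is at least $h/2$ for $r<hr_1/(4\Lambda)$.

Assume that $r\mapsto\xi^r_{i-1}(x)$ is a memory curve with $\xi_{i-1}^0=u_{i-1}$. For $|u_i|\le\Lambda$, formulas \eqref{dis2} define $s_i=B_i(x,u_i)$, where $B_i(x,\cdot)$ is non-decreasing and Lipschitz continuous with constant $A$, and $B_i(x,u_{i-1})=s_{i-1}$. All nonzero increments $\xi_i^r-\xi_{i-1}^r$ have the sign of $u_i-u_{i-1}$, and $|\xi_i^r-\xi_{i-1}^r|\ge|u_i-u_{i-1}|-2r$. Hence $|s_i-s_{i-1}|\ge c_0|u_i-u_{i-1}|^2$ by \eqref{c0}.

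We extend $B_i(x,\cdot)$ to $\real$ with slope $1$. Then \eqref{dis1} is the Euler equation of a continuous, convex, and coercive functional on $W^{1,2}(\Omega)$, and so it has a solution. Testing by $(u_i-\supess u_{i-1})^+$ and $(\infess u_{i-1}-u_i)^+$ we obtain
\begin{equation}\label{maxp}
-\Lambda\le\infess_\Omega u_{i-1}\le u_i\le\supess_\Omega u_{i-1}\le\Lambda.
\end{equation}
Thus the extension is not used, $r\mapsto\xi_i^r(x)$ is again a memory curve, and the construction continues.

Put $v_i=(u_i-u_{i-1})/\tau$. Let $a_i=(s_i-s_{i-1})/(u_i-u_{i-1})$ where $v_i\ne0$, and $a_i=0$ elsewhere. Then
\begin{equation}\label{ai}
a_iv_i=\Delta u_i,\qquad c_0\tau|v_i|\le a_i\le A\qquad\forall i\in\nat.
\end{equation}
A weak solution $w$ of the homogeneous Neumann problem with $\Delta w\in L^q(\Omega)$, $2\le q<\infty$, satisfies
\begin{equation}\label{ell}
\|w-\langle w\rangle_\Omega\|_{2,q}\le C_q\|\Delta w\|_q,
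\end{equation}
see \cite[Section~2.4.2]{gris}. In particular, $u_i\in W^{2,q}(\Omega)\cap C^1(\bar\Omega)$ for all $i\ge1$ and $q<\infty$.

\section{Estimates of the pressure}\label{pres}

From now on, $C$ and $c$ denote positive constants independent of $\tau$. For a compact interval $I$, let $f_I(w)$ be the difference between $w\in\real$ and its projection onto $I$. The function $f_I$ is non-decreasing, and $|f_I(w)|=\dist(w,I)$.

\begin{lemma}\label{len}
For $0\le j<n$ we have a.\,e.\ in $\Omega$
\begin{align}
\sum_{i=j+1}^n(s_i-s_{i-1})f_I(u_i)&\ge-\frac A2f_I(u_j)^2,\label{en1}\\
\sum_{i=j+1}^n(s_i-s_{i-1})(u_i-u_j)&\ge c\max_{j\le i\le n}|u_i-u_j|^3.\label{en2}
\end{align}
\end{lemma}

\begin{proof}
Fix $x$ and $r$, and put $z=u_j-\xi_j\in[-r,r]$. If $\pm(\xi_i-\xi_{i-1})>0$, then $u_i=\xi_i\pm r$. For every non-decreasing $f$ we therefore have
\begin{equation}\label{en3}
\big(\psi(\xi_i)-\psi(\xi_{i-1})\big)f(u_i)\ge\int_{\xi_{i-1}}^{\xi_i}\rho(v)f(v\pm r)\dd v\ge\int_{\xi_{i-1}}^{\xi_i}\rho(v)f(v+z)\dd v.
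\end{equation}
For $f=f_I$ the right-hand sides add up to $\int_{u_j}^{\xi_n+z}\rho(w-z)f_I(w)\dd w$. Only the values of $w$ between $u_j$ and $I$ can contribute negatively, so this integral is at least $-\frac12f_I(u_j)^2\supess_{|v|<\Lambda}\rho$. Integration in $r$ gives \eqref{en1}.

Next take $f(w)=w-u_j$, so that $f(v\pm r)=v-\xi_j\pm(r\mp z)$. By the first inequality in \eqref{en3}, the sum over $i$ of the left-hand sides is non-negative for all $r$. For $r<r_1$ it is at least
\[
\rho_0\Big(\tfrac12(\xi_n-\xi_j)^2+(r-z)\Sigma_++(r+z)\Sigma_-\Big)\ge\rho_0\Big(\tfrac12(\Sigma_+-\Sigma_-)^2+2r\min\{\Sigma_+,\Sigma_-\}\Big),
\]
where $\Sigma_\pm=\sum_{i=j+1}^n(\xi_i-\xi_{i-1})^\pm$. Let $h=\max_{j\le i\le n}|u_i-u_j|$ and $r<hr_1/(4\Lambda)$. Then $r<r_1$ and $\max\{\Sigma_+,\Sigma_-\}\ge h-2r\ge2r$. Hence $\min\{\Sigma_+,\Sigma_-\}\ge r$ or $|\Sigma_+-\Sigma_-|\ge r$, and the last expression is at least $\rho_0r^2/2$. Integration in $r$ gives \eqref{en2}.
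\end{proof}

Testing \eqref{dis1} by $f_I(u_i)$ and using \eqref{en1} we get
\begin{equation}\label{trunc}
\tau\sum_{i=j+1}^\infty\|\nabla f_I(u_i)\|_2^2\le\frac A2\|f_I(u_j)\|_2^2\qquad\forall j\ge0.
\end{equation}
As in \cite{long}, we also test by $u_i-u_{i-1}$. This is allowed for $i\ge2$, and for $i=1$ if $u_0\in W^{1,2}(\Omega)$. Since $a_iv_i^2\ge|\Delta u_i|^2/A$, the result is
\begin{equation}\label{grad}
\|\nabla u_i\|_2^2+\frac{2\tau}{A}\|\Delta u_i\|_2^2\le\|\nabla u_{i-1}\|_2^2.
\end{equation}
Thus $\|\nabla u_i\|_2$ is non-increasing, and \eqref{trunc} with $I=\{0\}$ gives $\|\nabla u_j\|_2^2\le C/(j\tau)$. As $\|\Delta u_i\|_2^2\ge\mu_1\|\nabla u_i\|_2^2$, we conclude that
\begin{equation}\label{decay}
\|\nabla u_n\|_2^2+\tau\sum_{i=n+1}^\infty\|\Delta u_i\|_2^2\le\frac{C}{j\tau}(1+2\mu\tau)^{j-n}\qquad\text{for }1\le j\le n,
\end{equation}
with $C$ depending only on $\Omega$, $\Lambda$, and $A$.

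Finally, let $\eta$ be Lipschitz continuous and let $\phi\in W^{1,2}(\Omega)$, $|\phi|\le\Lambda$. Testing \eqref{dis1} by $\eta^2(u_i-\phi)$ and using Young's inequality, we obtain for $0\le j<n$
\begin{multline}\label{loc}
\sum_{i=j+1}^n\io\eta^2\Big((s_i-s_{i-1})(u_i-\phi)+\frac\tau2|\nabla u_i|^2\Big)\dd x\\
\le(n-j)\tau\io\big(\eta^2|\nabla\phi|^2+16\Lambda^2|\nabla\eta|^2\big)\dd x.
\end{multline}

\section{Continuity estimate}\label{cont}

Fix $x_0\in\bar\Omega$ and $n\in\nat$. No constant in this section depends on them. We denote by $\mathcal B_R(x_0)$ the open ball and put
\[
\Omega_R=\Omega\cap\mathcal B_R(x_0),\qquad J(h)=\{i:\ 0\le(n-i)\tau\le h\},\qquad \omega(R)=\osc_{x\in\Omega_R,\ i\in J(R^2)}u_i(x).
\]
Note that $|\Omega_R|\ge cR^N$ for $R\le1$. We first show that, in the mean, the pressure varies little over times which are short compared with $R^2$.

\begin{lemma}\label{ltime}
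For every $\ve>0$ there exists $\theta\in(0,1)$ such that
\[
\Big\langle\max_{i\in J(\theta R^2)}|u_i-u_n|\Big\rangle_{\Omega_R}\le\ve\qquad\text{whenever }R\le1,\ \ \tau\le\theta R^2,\ \ n\tau\ge R^2.
\]
\end{lemma}

\begin{proof}
Let $\theta=4^{-l}$ with $l\in\nat$, and $k=\lfloor\theta R^2/\tau\rfloor\ge1$. Then $J(\theta R^2)=\{n-k,\dots,n\}$ and $2^lk\tau\le2^{-l}R^2$. We use \eqref{loc} with $\phi=0$, $j=n-2^lk$, and a cut-off function $\eta$ between $\mathcal B_{2R}(x_0)$ and $\mathcal B_{3R}(x_0)$. By \eqref{en1} with $I=\{0\}$,
\[
\tau\sum_{i=n-2^lk+1}^n\int_{\Omega_{2R}}|\nabla u_i|^2\dd x\le CR^N.
\]
One of the $l$ disjoint blocks $\{i:2^mk\le n-i<2^{m+1}k\}$, $m=0,\dots,l-1$, contributes at most $CR^N/l$ to this sum. It has $2^mk$ elements, and so it contains an index $j$ such that
\[
k\le n-j<2^lk,\qquad (n-j)\tau\int_{\Omega_{2R}}|\nabla u_j|^2\dd x\le\frac{2CR^N}{l}.
\]
We use \eqref{loc} again, with this $j$, with $\phi=u_j$, and with a cut-off function between $\mathcal B_R(x_0)$ and $\mathcal B_{2R}(x_0)$. By \eqref{en2},
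\[
\int_{\Omega_R}\max_{j\le i\le n}|u_i-u_j|^3\dd x\le CR^N\Big(\frac1l+2^{-l}\Big).
\]
For large $l$ the assertion follows from the triangle and H\"older inequalities.
\end{proof}

We need two elliptic tools, Kato's inequality and the weak Harnack inequality. For $w\in W^{1,2}(\Omega)$ and $g\in L^2(\Omega)$, we write $\Delta w\le g$ if $\io(\nabla w\cdot\nabla\vp+g\vp)\dd x\ge0$ for all bounded $\vp\ge0$ in $W^{1,2}(\Omega)$. We add ``in $\Omega_R$'' if this is required only for $\vp$ with support in $\mathcal B_R(x_0)$. Let $H$ be the characteristic function of $(0,\infty)$, and let $H_\ve(z)=\min\{z^+/\ve,1\}$.

\begin{lemma}\label{lell}
{\rm(i)} Let $\Delta w_i\le g_i$ for finitely many $i$, and let $w=\min_iw_i$. Then $\Delta w\le g$ for a function $g$ such that for a.\,e.\ $x$ there is an index $i$ with $w(x)=w_i(x)$ and $g(x)=g_i(x)$.

{\rm(ii)} There exist $R_0\in(0,1]$, $\Theta>1$, and $C_0>0$, depending only on $\Omega$, with the following property. If $R\le R_0$, $\kappa\ge0$, and $w\ge0$, $\Delta w\le\kappa^2w$ in $\Omega_{\Theta R}$, then
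\[
\infess_{\Omega_R}w\ge\expe^{-C_0(1+\kappa R)}\langle w\rangle_{\Omega_R}.
\]
\end{lemma}

\begin{proof}
(i) By induction it suffices to treat two functions. We test their inequalities by $\vp H_\ve(w_2-w_1)$ and $\vp(1-H_\ve(w_2-w_1))$, respectively, and add. We then drop the non-positive term $-\vp H_\ve'(w_2-w_1)|\nabla(w_2-w_1)|^2$ and let $\ve\to0$.

(ii) The boundary is locally flattened by volume preserving maps which are bi-Lipschitz with a common constant $L_0\ge1$. Put $\Theta=5L_0^2$, and take $R_0$ so small that $\mathcal B_{\Theta R}(x_0)$ lies either in $\Omega$ or in one such chart. In the latter case we flatten the boundary and reflect $w$ evenly. In both cases we get a non-negative weak supersolution of $-\operatorname{div}(M\nabla w)+\kappa^2w=0$ in a ball $\mathcal B_{5L_0R}(y_0)$, where $M$ is bounded, measurable, and uniformly elliptic. The image of $\Omega_R$ lies in $\mathcal B_{L_0R}(y_0)$.

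Let $\varrho=L_0R/(1+\kappa R)$, so that $\kappa\varrho\le L_0$. The weak Harnack inequality \cite[Theorem~8.18]{gt} (with dummy variables added if $N\le2$) states that
\[
\langle w\rangle_{\mathcal B_{2\varrho}(y)}\le C\infess_{\mathcal B_\varrho(y)}w\qquad\forall y\in\mathcal B_{L_0R}(y_0),
\]
with $C=C(N,L_0)$. Hence the infima over $\mathcal B_\varrho(y)$ and $\mathcal B_\varrho(y')$ differ at most by the factor $2^NC$ if $|y-y'|\le\varrho$. Any two points of $\mathcal B_{L_0R}(y_0)$ are joined by at most $3(1+\kappa R)$ such steps. It remains to cover $\mathcal B_{L_0R}(y_0)$ by at most $C(R/\varrho)^N$ of the balls $\mathcal B_\varrho(y)$.
\end{proof}

The next proof uses a weighted minimum over past times, which resembles the inf-convolution in the theory of viscosity solutions. This minimum satisfies an elliptic inequality in which only the upper bound for $a_i$ appears.

\begin{lemma}\label{losc}
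For every $\ve>0$ there exist $\theta\in(0,1)$ and $\delta>0$ such that, if $R\le R_0$, $4\tau\le\theta R^2$, $n\tau>\Theta^2R^2$, and $\omega(\Theta R)\ge\ve$, then
\[
\omega(\sqrt\theta R/2)\le\omega(\Theta R)-\delta.
\]
\end{lemma}

\begin{proof}
Let $m_-$ and $m_+$ be the infimum and the supremum of $u_i(x)$ over $x\in\Omega_{\Theta R}$ and $i\in J(\Theta^2R^2)$. We take either $w_i=u_i-m_-$ for all $i$, or $w_i=m_+-u_i$ for all $i$, in such a way that $\langle w_n\rangle_{\Omega_R}\ge\ve/2$. Then $0\le w_i\le2\Lambda$ in $\Omega_{\Theta R}$ for $i\in J(\Theta^2R^2)$, and $\Delta w_i=a_i(w_i-w_{i-1})/\tau$. Lemma~\ref{ltime} provides $\theta=\theta(\ve)$ such that
\begin{equation}\label{meanw}
\Big\langle\min_{i\in J(\theta R^2)}w_i\Big\rangle_{\Omega_R}\ge\frac\ve4.
\end{equation}
Let $j=\min J(\theta R^2)$ and $l\in J(\theta R^2/4)$, so that $(l-j)\tau\ge\theta R^2/2$. With $b>0$ to be chosen, put
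\[
\gamma=\frac{2b}{\theta R^2},\qquad\delta=\frac{2\Lambda}{\expe^b-1},\qquad W_i=\expe^{\gamma(l-i)\tau}(w_i+\delta),\qquad W=\min_{j<i\le l}W_i.
\]
In $\Omega_{\Theta R}$ we have $W_j\ge\expe^b\delta=2\Lambda+\delta\ge W_l\ge W$. Hence, at each point of $\Omega_{\Theta R}$ where $W=W_i$ with $j<i\le l$, we have $W_i\le W_{i-1}$. This means that
\[
w_i-w_{i-1}\le(1-\expe^{-\gamma\tau})(w_i+\delta)\le\gamma\tau(w_i+\delta),
\]
and so $\Delta W_i\le A\gamma W$ at almost all such points. By Lemma~\ref{lell}\,(i), $\Delta W\le A\gamma W$ in $\Omega_{\Theta R}$. Lemma~\ref{lell}\,(ii) and \eqref{meanw} now give
\[
w_l+\delta\ge W\ge\frac\ve4\exp\Big(-C_0\big(1+\sqrt{2Ab/\theta}\,\big)\Big)\qquad\text{in }\Omega_R.
\]
Since $\delta$ decays like $\expe^{-b}$, we can fix $b=b(\ve)$ so large that the right-hand side is at least $2\delta$. Then $w_l\ge\delta$ in $\Omega_R$ for all $l\in J(\theta R^2/4)$, which proves the lemma.
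\end{proof}

\begin{proposition}\label{pcont}
For all $\ve>0$ and $t_0>0$ there exist $R>0$ and $\tau_0>0$ such that $\omega(R)\le\ve$ for all $\tau<\tau_0$, $x_0\in\bar\Omega$, and $n\ge t_0/\tau$.
\end{proposition}

\begin{proof}
Take $\theta,\delta$ from Lemma~\ref{losc}, and $R'\le R_0$ with $\Theta R'<\sqrt{t_0}$. For small $\tau$, the conditions on $R$, $\tau$, and $n$ in that lemma hold for all the radii $(\sqrt\theta/(2\Theta))^mR'$ with $0\le m\le2\Lambda/\delta+1$. At each step the oscillation either is already below $\ve$ or decreases by $\delta$. Since it is at most $2\Lambda$ initially, the first case must occur.
\end{proof}

\section{Limit as $\tau\to0$}\label{limi}

\subsection{Existence}

Let $u\ota$ and $s\ota$ be the piecewise linear interpolations of $u_i$ and $s_i$ with nodes $i\tau$. By \eqref{mono} we have $G[u\ota](\cdot,i\tau)=s_i$. By Proposition~\ref{pcont} and the Arzel\`a--Ascoli theorem, each sequence $\tau\to0$ has a subsequence such that
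\begin{equation}\label{unif}
u\ota\to u\quad\text{uniformly on }\bar\Omega\times[t_0,T]\quad\text{for all }0<t_0<T,
\end{equation}
with $u\in C(\bar\Omega\times(0,\infty))$ and $|u|\le\Lambda$.

To control small times, we use \eqref{loc} with $\eta=1$ and $j=0$, and write $u_i-\phi=(u_i-u_0)+(u_0-\phi)$. From \eqref{en2} and $|s_n-s_0|\le2\Lambda A$ we get
\[
\io\sup_{0<t\le t_0}|u\ota(x,t)-u_0(x)|^3\dd x\le C\|u_0-\phi\|_1+C(t_0+\tau)\|\nabla\phi\|_2^2.
\]
By Fatou's lemma, $u$ satisfies the same bound with $\tau=0$. We can choose $\phi$ arbitrarily close to $u_0$ in $L^1(\Omega)$, and the supremum is monotone in $t_0$. It follows that $u(x,t)\to u_0(x)$ as $t\to0$ for a.\,e.\ $x$, and that $u\ota\to u$ in $L^3(\Omega;C[0,T])$ for all $T$.

Along a further subsequence, $u\ota(x,\cdot)\to u(x,\cdot)$ locally uniformly on $[0,\infty)$ for a.\,e.\ $x$. By Proposition~\ref{pplay}, $s\ota\to G[u]$ pointwise a.\,e.\ and boundedly. Estimate \eqref{decay} gives weak convergence in $L^2(\Omega\times(t_0,T))$ of $s\ota_t$ and of the gradients of the piecewise constant interpolations of $u_i$. Hence \eqref{dis1} yields \eqref{e0v}. Statement (i) of Theorem~\ref{t1} follows from \eqref{trunc}--\eqref{decay} by lower semicontinuity. In the same way, writing $u(t)=u(\cdot,t)$, we obtain
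\begin{align}
\int_t^\infty\|\nabla f_I(u(t'))\|_2^2\dd t'&\le\frac A2\|f_I(u(t))\|_2^2&&\text{for all $t>0$ and all $I$},\label{trunc2}\\
\|\nabla u(t)\|_2&\le C\expe^{-\mu t}&&\text{for all }t\ge1,\label{expd}
\end{align}
with $C=C(\Omega,\Lambda,A)$. By \eqref{maxp}, the intervals $[\min u(t),\max u(t)]$ are nested.

\subsection{Uniqueness}

The pressure need not be differentiable in time, so we have to show that the plays inherit enough regularity from the saturation. The first step of the next proof is a quantitative form of the continuity of the inverse Preisach operator, cf.\ \cite{BV}.

\begin{lemma}\label{lvar}
Let $x$ be fixed, let $u$ be a continuous input with $|u|\le\Lambda$, and let $s=G[u]$. Then for $0\le t_1<t_2$
\[
\int_0^\Lambda\Var_{[t_1,t_2]}\psi(\xi^r)\dd r\le C\Var_{[t_1,t_2]}s.
\]
\end{lemma}

\begin{proof}
Let $m$ and $M$ be the minimum and the maximum of $u$ on $[t_1,t_2]$, attained at $t_m$ and $t_M$. We have $\xi^r(t_m)\le m+r$ and $\xi^r(t_M)\ge M-r$. Together with \eqref{range} on the interval between $t_m$ and $t_M$, this gives $\xi^r(t_M)-\xi^r(t_m)\ge(M-m-2r)^+$. Thus, by \eqref{c0},
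\[
c_0(M-m)^2\le\osc_{[t_1,t_2]}s.
\]
Put $D(r)=\psi(\xi^r(t_2))-\psi(\xi^r(t_1))$, so that $|D(r)|\le\rho_1(M-m)$. If $D(r)>0>D(r')$, then $\xi^r(t_1)<M-r$ and $\xi^{r'}(t_1)>m+r'$ by \eqref{range}. The Lipschitz bound for memory curves then gives $|r-r'|>r+r'-(M-m)$, that is, $2\min\{r,r'\}<M-m$. Hence $D$ does not change sign for $r\ge(M-m)/2$, and
\[
\int_0^\Lambda|D(r)|\dd r\le|s(t_2)-s(t_1)|+\rho_1(M-m)^2\le C\osc_{[t_1,t_2]}s.
\]
We apply this to each interval of the dyadic partitions of $[t_1,t_2]$, sum up, and use monotone convergence.
\end{proof}

Let $u,\hat u$ be two solutions with plays $\xi^r,\hat\xi^r$ and saturations $s,\hat s$, and let $0<t_1<t_2$. We follow Hilpert's argument \cite{hilp}, with Stieltjes measures in place of derivatives. Fix $x$ such that the inputs are continuous and $s,\hat s$ are absolutely continuous on $[t_1,t_2]$.

For $r>0$, Proposition~\ref{pplay}\,(ii) shows that $\psi(\xi^r)$ is locally monotone, hence of bounded variation. It also shows that the positive part of the measure $\mathrm d\psi(\xi^r)$ is carried by the set $\{u-\xi^r=r\}$, on which $u-\hat u\ge\xi^r-\hat\xi^r$. The negative part is carried by $\{u-\xi^r=-r\}$, on which the opposite inequality holds. Arguing in the same way for $\hat\xi^r$, we get for $y^r=\psi(\xi^r)-\psi(\hat\xi^r)$ that
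\[
\mathrm d(y^r)^+=H(\xi^r-\hat\xi^r)\dd y^r\le H(u-\hat u)\dd y^r.
\]
The equality is the chain rule for continuous functions of bounded variation, together with the fact that $|\mathrm dy^r|$ vanishes on $\{y^r=0\}$. The set $\{t\in(t_1,t_2):u>\hat u\}$ is a countable union of intervals, and Lemma~\ref{lvar} allows us to interchange the sum over these intervals with the integral in $r$. Therefore
\[
\int_0^\Lambda\big((y^r)^+(t_2)-(y^r)^+(t_1)\big)\dd r\le\int_{t_1}^{t_2}(s-\hat s)_t\,H(u-\hat u)\dd t.
\]
Testing the difference of the two equations by $H_\ve(u-\hat u)$ and letting $\ve\to0$, we see that the integral over $\Omega$ of the right-hand side is non-positive. We let $t_1\to0$, use dominated convergence, and exchange the roles of $u$ and $\hat u$. This gives $y^r(x,t_2)=0$ for a.\,e.\ $(x,r)$. Since $\psi$ is strictly increasing for $r<r_1$, we have $\xi^r=\hat\xi^r$ for a.\,e.\ $r<r_1$, and letting $r\to0$ we conclude that $u=\hat u$. In particular, \eqref{unif} holds for the whole family $\tau\to0$.

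\section{Asymptotics as $t\to\infty$}\label{sec:asym}

Put $d=\max\{N,3\}$ and $2^*=2d/(d-2)$. We use the Sobolev--Poincar\'e inequality
\begin{equation}\label{sob}
\|w-\langle w\rangle_\Omega\|_{2^*}\le C\|\nabla w\|_2.
\end{equation}
The sharp rate comes from the following estimate, which is linear in $\nabla u$.

\begin{proposition}\label{pdg}
There exists $C=C(\Omega,A)$ such that $\osc_\Omega u(t+1)\le C\|\nabla u(t)\|_2$ for all $t>0$.
\end{proposition}

\begin{proof}
We have no control of the drift of the mean pressure. We therefore run a De Giorgi iteration in which the truncation interval is shifted at each step. Let $\ell>0$, $t_0=t$, and $I_0=\{\langle u(t)\rangle_\Omega\}$. Given $t_j$ and $I_j$, put $Y_j=\|\dist(u(t_j),I_j)\|_2^2$. By \eqref{trunc2} there exists $t_{j+1}\in(t_j,t_j+2^{-j-1})$ such that
\[
\|\nabla f_{I_j}(u(t_{j+1}))\|_2^2\le2^jAY_j.
\]
Let $m_j=\langle f_{I_j}(u(t_{j+1}))\rangle_\Omega$. For every $w\in\real$ we have $w-(f_{I_j}(w)-m_j)\in I_j+m_j$, and hence $\dist(w,I_j+m_j)\le|f_{I_j}(w)-m_j|$. By \eqref{sob}, the function $D_j=\dist(u(t_{j+1}),I_j+m_j)$ satisfies $\|D_j\|_{2^*}^2\le C2^jY_j$. We define $I_{j+1}=I_j+m_j+[-2^{-j}\ell,2^{-j}\ell]$ and obtain
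\[
Y_{j+1}=\io\big((D_j-2^{-j}\ell)^+\big)^2\dd x\le(2^{-j}\ell)^{2-2^*}\big(C2^jY_j\big)^{2^*/2}.
\]
For $y_j=Y_j/\ell^2$ this reads $y_{j+1}\le C_1b^jy_j^{1+\alpha}$, where $\alpha=2/(d-2)$ and the constants $C_1,b>1$ are independent of $\ell$ and $t$. If $y_0\le C_1^{-1/\alpha}b^{-1/\alpha^2}$, then $y_j\le b^{-j/\alpha}y_0$ by induction. By the Poincar\'e inequality, this is the case whenever $\ell>C\|\nabla u(t)\|_2$.

Now $Y_j\to0$, all intervals $I_j$ have length at most $4\ell$, and $t_j\to t_\infty\le t+1$. Since $u$ is continuous, $\osc_\Omega u(t_\infty)\le4\ell$. The oscillation is non-increasing in time, which completes the proof.
\end{proof}

By Proposition~\ref{pdg} and \eqref{expd}, $\osc_\Omega u(t)\le C\expe^{-\mu t}$ for $t\ge2$. The nested intervals $[\min u(t),\max u(t)]$ thus shrink to a point $\bar u$, and $|u(x,t)-\bar u|\le C\expe^{-\mu t}$. Proposition~\ref{pplay}\,(iii) gives
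\[
|\xi^r(x,t')-\xi^r(x,t)|\le\osc_\Omega u(t)\le C\expe^{-\mu t}\qquad\text{for }t'\ge t\ge2,\ r\ge0,\ \text{and a.\,e. }x.
\]
Hence the memory curves converge uniformly to a memory distribution $\bar\lambda$ with $\bar\lambda(x,0)=\bar u$. This proves \eqref{rate}, which is trivial for $t\le2$.

It remains to prove optimality. Let $r_1=\Lambda/4$, and let $\rho=1$ for $r<r_1$ and $\rho=0$ otherwise, so that $A=r_1$. Let $u_0$ be a Neumann eigenfunction for $\mu_1$ with $\|u_0\|_\infty\le\Lambda/2$. Put $\sigma(x)=1$ if $u_0(x)\ge0$, $\sigma(x)=-1$ otherwise, and
\[
\lambda(x,r)=\sigma(x)\min\{|u_0(x)|+r,(\Lambda-r)^+\}.
\]
For $u=\expe^{-\mu t}u_0$, formula \eqref{mono} gives $\xi^r=u+\sigma r$ for $r\le r_1$. Hence $G[u]_t=Au_t=-\mu_1u=\Delta u$, and Theorem~\ref{t1} is proved.

Strictly positive densities come arbitrarily close to this example. Take the same $\lambda$, a small $\ve>0$, $\rho=1+\ve(\sigma v-r)/(2r_1)$ for $r<r_1$, and $\rho=\ve$ for $r\ge r_1$. The relevant branches then have constant slope $(1+\ve)r_1$, while $A=(1+O(\ve))r_1$.

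\section{Convexity estimate}\label{conv}

\subsection{Semiconvex operators}

\begin{proof}[Proof of Proposition~\ref{psc}]
Let $G=P\circ g$ be convexifiable, let $\beta_P$ be the constant in \eqref{semi} for $P$, and let $h=|w_3-w_1|$. Each branch of $G$ has the form $B=\tilde B\circ g$ with a branch $\tilde B$ of $P$. With $K=\bar g/g_*$ we have $(1+Kh)\,g[w_2,w_3]\ge g[w_1,w_2]$. Hence
\[
(1+Kh)B[w_2,w_3]\ge\tilde B[g(w_2),g(w_3)]\,g[w_1,w_2]\ge B[w_1,w_2]+\beta_Pg_*^2h.
\]

Now let $\rho$ be Lipschitz continuous in $v$ with constant $L_\rho$. By symmetry it suffices to consider an ascending branch, starting from a memory curve $\zeta$. By \eqref{mono} and Fubini's theorem, it is a primitive of
\[
b(w)=\int_0^{R(w)}\rho(r,w-r)\dd r,\qquad R(w)=\min\{r\ge0:\ r+\zeta(r)=w\}\le\Lambda,
\]
for $\zeta(0)\le w\le\Lambda$. Let $w<w'$. Since $r+\zeta(r)$ is non-decreasing with Lipschitz constant $2$, we have $R(w')-R(w)\ge(w'-w)/2$. Furthermore, $b(w')\ge\rho_0\min\{R(w'),r_1\}\ge\rho_0r_1R(w')/\Lambda$, and
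\[
b(w')-b(w)\ge\int_{R(w)}^{R(w')}\rho(r,w'-r)\dd r-L_\rho R(w')(w'-w).
\]
The integral is at least $\frac12(\rho_0-b(w')/r_1)(w'-w)$. Indeed, for $R(w')\le r_1$ it is at least $\frac12\rho_0(w'-w)$, and for $R(w')>r_1$ the claimed bound is non-positive. With $K=1/(2r_1)+L_\rho\Lambda/(\rho_0r_1)$ we thus have
\[
\big(1+K(w'-w)\big)b(w')\ge b(w)+\frac{\rho_0}{2}(w'-w).
\]
Averaging over $w\in(w_1,w_2)$ and $w'\in(w_2,w_3)$ gives \eqref{semi} with $\beta=\rho_0/4$.
\end{proof}

In the rest of the paper $G$ is semiconvex. For $p\ge2$ and $i\ge1$ we put
\[
E_i=\io a_i|v_i|^p\dd x,\qquad z_i=|v_i|^{p/2-1}v_i,\qquad c_1=\tfrac12\min\{c_0,\beta\}.
\]

\begin{lemma}\label{lsec}
For all $p\ge2$ and $i\ge2$ we have
\begin{align}
\frac{E_i-E_{i-1}}{\tau}+c_1p\|v_i\|_{p+1}^{p+1}+2\|\nabla z_i\|_2^2&\le3Kp\io a_i|v_i|^{p+1}\dd x,\label{b1}\\
\frac{E_i-E_{i-1}}{\tau}+c_1p\|v_i\|_{p+1}^{p+1}+\|\nabla z_i\|_2^2&\le9K^2p^2\|v_i\|_{p+1}^p\|\nabla u_i\|_{2p+2}^2.\label{b2}
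\end{align}
\end{lemma}

\begin{proof}
We claim that pointwise
\[
S\coloneqq p(a_iv_i-a_{i-1}v_{i-1})|v_i|^{p-2}v_i-\big(a_i|v_i|^p-a_{i-1}|v_{i-1}|^p\big)\ge\tau p(c_1-3Ka_i)|v_i|^{p+1}.
\]
If $v_{i-1}v_i\le0$ or $|v_{i-1}|\ge2|v_i|$, then $p\,v_{i-1}|v_i|^{p-2}v_i\le|v_{i-1}|^p$, because $p\le2^{p-1}$. Hence $S\ge(p-1)a_i|v_i|^p$, and the claim follows from \eqref{ai}. In the remaining case, $u_{i-2},u_{i-1},u_i$ lie in this order on one branch, and $\tau|v_i|\le|u_i-u_{i-2}|\le3\tau|v_i|$. So \eqref{semi} gives $a_i-a_{i-1}\ge\tau(\beta-3Ka_i)|v_i|$. By Young's inequality, $S\ge(p-1)(a_i-a_{i-1})|v_i|^p$, and the claim follows again.

By \eqref{ai} we have, with the Neumann condition,
\begin{equation}\label{diff}
a_iv_i-a_{i-1}v_{i-1}=\tau\Delta v_i.
\end{equation}
Testing by $p|v_i|^{p-2}v_i/\tau$ and noting that $4(p-1)/p\ge2$, we get \eqref{b1}. Using \eqref{ai} once more, we find
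\[
\io a_i|v_i|^{p+1}\dd x=\io|v_i|^{p-1}v_i\,\Delta u_i\dd x=-2\io|v_i|^{p/2}\nabla z_i\cdot\nabla u_i\dd x.
\]
The Young and H\"older inequalities now turn \eqref{b1} into \eqref{b2}.
\end{proof}

\subsection{Estimates in $L^p$}

We use the Gagliardo--Nirenberg inequality \cite{nir} in the form
\begin{equation}\label{gn}
\|\nabla w\|_{2q}^2\le C_q\|w\|_\infty\|w\|_{2,q},\qquad 2\le q<\infty.
\end{equation}
By \eqref{gn} and \eqref{ell}, the right-hand side of \eqref{b2} is of the same order as the term $\|v_i\|_{p+1}^{p+1}$ on the left. As in the classical theory of equations with quadratic growth in the gradient \cite{lsu}, continuity of the solution provides the small factor which is needed to absorb it.

\begin{proposition}\label{plp}
For all $p\ge2$ and $t_0>0$ there exists $C>0$ with the following property. For every $T>t_0$ and all $\tau$ below a threshold which may depend on $T$,
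\begin{equation}\label{ep}
E_i\le C\expe^{-p\mu i\tau}\qquad\text{for }t_0\le i\tau\le T.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: bounded time intervals.} In this step the constants may depend on $T$. Let $\ve>0$. By \eqref{unif} there is a polynomial $\pi(x,t)$ such that $\|u_i-\pi(\cdot,i\tau)\|_\infty\le\ve$ for $t_0/2\le i\tau\le T$ and all small $\tau$. We apply \eqref{gn} to this difference, and use \eqref{ell} and $|\Delta u_i|\le A|v_i|$ to get
\[
\|\nabla u_i\|_{2p+2}^2\le C\ve\|v_i\|_{p+1}+C_\ve,
\]
with $C$ independent of $\ve$. For small $\ve$, \eqref{b2} and Young's inequality yield
\begin{equation}\label{b3}
\frac{E_i-E_{i-1}}{\tau}+c_1\|v_i\|_{p+1}^{p+1}\le C.
\end{equation}
Let $j=\lceil t_0/(2\tau)\rceil$, $\chi_i=(i-j)\tau$, and $t_0\le n\tau\le T$. We multiply \eqref{b3} by $\tau\chi_i^{p+1}$ and sum by parts. Since $\tau|v_i|\le2\Lambda$, we obtain
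\begin{align*}
\chi_n^{p+1}E_n+c_1\tau\sum_{i=j}^n\|\chi_iv_i\|_{p+1}^{p+1}&\le C+\sum_{i=j}^{n-1}\big(\chi_{i+1}^{p+1}-\chi_i^{p+1}\big)E_i\\
&\le C+(p+1)A\tau\sum_{i=j}^{n-1}\io(\chi_i|v_i|+2\Lambda)^p\dd x.
\end{align*}
Young's inequality absorbs the last sum, and so $E_n\le C$.

\emph{Step 2: large times.} Now the constants are independent of $T$. We apply \eqref{gn} and \eqref{ell} to $u_i-\langle u_i\rangle_\Omega$ and get $\|\nabla u_i\|_{2p+2}^2\le C\|v_i\|_{p+1}\osc_\Omega u_i$. By \eqref{rate}, \eqref{unif}, and \eqref{b2}, there exists $T_p\ge t_0+3$ such that for small $\tau$
\begin{equation}\label{b4}
\frac{E_i-E_{i-1}}{\tau}+\|\nabla z_i\|_2^2\le0\qquad\text{for }T_p\le i\tau\le T.
\end{equation}
Write $[w]_q=(\io a_i|w|^q\dd x)^{1/q}$. Mass conservation means that $\io a_iv_i\dd x=0$. For every constant $k$, H\"older's inequality therefore gives $[k]_q\le[v_i-k]_q$, and so $[v_i]_q\le2[v_i-k]_q$. We take $q=2^*p/2$ and define $k$ by $|k|^{p/2-1}k=\langle z_i\rangle_\Omega$. Then $|v_i-k|^{p/2}\le C|z_i-\langle z_i\rangle_\Omega|$, and \eqref{sob} yields $[v_i]_q^p\le C\|\nabla z_i\|_2^2$. Since $1<p<q$ and $[v_i]_1=\|\Delta u_i\|_1$, interpolation and Young's inequality give
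\begin{equation}\label{b5}
2p\mu E_i=2p\mu[v_i]_p^p\le\|\nabla z_i\|_2^2+C\|\Delta u_i\|_1^p.
\end{equation}
Testing \eqref{diff} by $H_\ve(v_i)-H_\ve(-v_i)$ and letting $\ve\to0$, we see that $\|\Delta u_i\|_1$ is non-increasing. With $j=\lceil1/\tau\rceil$, estimate \eqref{decay} thus implies for $T_p\le i\tau\le T$ and small $\tau$ that
\[
\|\Delta u_i\|_1^2\le|\Omega|\,\tau\sum_{l=i-j+1}^i\|\Delta u_l\|_2^2\le C(1+2\mu\tau)^{2j-i}\le C\expe^{-2\mu i\tau}.
\]
Combining this with \eqref{b4} and \eqref{b5} we arrive at
\[
(1+2p\mu\tau)E_i\le E_{i-1}+C\tau\expe^{-p\mu i\tau}.
\]
For small $\tau$ we have $\expe^{p\mu\tau}\le1+\frac32p\mu\tau$. Hence \eqref{ep} follows by induction, starting from Step~1 on $[t_0,T_p]$.
\end{proof}

Since $\|\Delta u_i\|_p^p\le A^{p-1}E_i$, we obtain $\|\Delta u(t)\|_p\le C\expe^{-\mu t}$ for $t>t_0$ in the limit. Together with \eqref{ell} and \eqref{rate}, this proves the first estimate in \eqref{rate2}.

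\subsection{Uniform bound for the time derivative}\label{moser}

Both the time difference and the right-hand side in \eqref{b1} carry the weight $a_i$. We can therefore run Moser's iteration with this weight, and no lower bound for it is needed.

We may assume that $t_0\le1$. Let $t\ge t_0/2$, $k=\expe^{-\mu t}$, and $y_i=|v_i|/k$. For $q\ge2$ and $\sigma\in[t,t+1)$ put
\[
X(q,\sigma)=1+\limsup_{\tau\to0}\ \tau\sum_{\sigma<i\tau\le t+1}\io a_iy_i^q\dd x.
\]
By Proposition~\ref{plp}, $X(q,t)$ is bounded independently of $t$ for each $q$. Let $t\le\sigma<\sigma'<t+1$. Let $\eta$ be the continuous function which is $0$ up to $(\sigma+\sigma')/2$, is $1$ from $\sigma'$ on, and is linear in between. We multiply \eqref{b1} by $\tau k^{-p}\eta(i\tau)$, sum by parts, and use $k\le1$ and $y^p\le1+y^{p+1}$. This gives
\begin{multline}\label{m1}
\limsup_{\tau\to0}\Big(\max_i\io a_iy_i^p\dd x+\tau\sum_i\io\big(|\nabla y_i^{p/2}|^2+y_i^{p+1}\big)\dd x\Big)\\
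\le Z\coloneqq\frac{Cp}{k(\sigma'-\sigma)}X(p+1,\sigma),
\end{multline}
where $i$ runs through $\sigma'<i\tau\le t+1$, and $C\ge1$ is independent of $p,t,\sigma,\sigma'$. Put $\nu=1+2/d$. By H\"older's inequality,
\[
\io a_iy_i^{\nu p}\dd x\le A^{1-2/d}\Big(\io a_iy_i^p\dd x\Big)^{2/d}\|y_i^{p/2}\|_{2^*}^2.
\]
The Sobolev embedding and weak lower semicontinuity now turn \eqref{m1} into
\begin{equation}\label{m2}
X(\nu p,\sigma')\le CZ^\nu,\qquad\int_{\sigma'}^{t+1}\io|u_t/k|^{p+1}\dd x\dd t'\le Z.
\end{equation}
Let $q_*=\nu/(\nu-1)$ and $m\ge1$, and define $q_j=q_*+m\nu^j$, $\sigma_j=t+(1-2^{-j})t_0/2$, and $X_j=X(q_j,\sigma_j)$. Then $q_j-1\ge2$ and $q_{j+1}=\nu(q_j-1)$. By \eqref{m2} with $p=q_j-1$ we have $X_{j+1}\le(C^{j+1}k^{-1}X_j)^\nu$, where $C$ now depends on $m$ and $t_0$. Since $\sum_{j\ge0}\nu^{-j}=q_*$, it follows that
\[
X_j^{\nu^{-j}}\le Ck^{-q_*}X_0\le Ck^{-q_*}\qquad\forall j.
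\]
We take the $q_j$-th root in the second inequality of \eqref{m2} and let $j\to\infty$. As $\nu^j/q_j\to1/m$, we obtain
\[
|u_t|\le Ck^{1-q_*/m}=C\expe^{-\mu(1-q_*/m)t}\qquad\text{a.\,e.\ in }\Omega\times(t+t_0/2,t+1).
\]
Here $m$ is arbitrary. By Proposition~\ref{pplay}\,(iii), $|\Delta u|=|G[u]_t|$ satisfies the same bound multiplied by $A$. This proves Theorem~\ref{t2}\,(i).

\subsection{Initial compatibility}

Assume that \eqref{comp} holds, and put $V=L\Lambda/(\rho_0r_1)$. We show by induction that
\begin{equation}\label{barr}
|u_i-u_0|\le Vi\tau\qquad\forall i\ge0.
\end{equation}
Suppose that this is true up to $i-1$. By \eqref{range}, $\xi_{i-1}^r\le u_0+V(i-1)\tau-r$ for $r<r_+$. At points where $u_i>u_0+Vi\tau$ we thus have $u_i>u_{i-1}$, and $\xi_i^r-\xi_{i-1}^r>V\tau$ for $r<r_+$. At these points
\[
\frac{s_i-s_{i-1}}{\tau}>\rho_0V\min\{r_+,r_1\}\ge Lr_+\ge\Delta u_0,
\]
where for $r_+=0$ the strict inequality comes from \eqref{ai}. Testing the identity $(s_i-s_{i-1})/\tau-\Delta u_0=\Delta(u_i-u_0)$ by $(u_i-u_0-Vi\tau)^+$, we see that these points form a null set. The lower bound is symmetric, and \eqref{barr} follows.

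By \eqref{ell}, $u_0$ is continuous on $\bar\Omega$. Hence \eqref{barr} shows that $u$ is continuous on $\bar\Omega\times[0,1]$ and that $u\ota\to u$ uniformly there. Consequently \eqref{b3} holds for $2\le i\le1/\tau$. Moreover, $|v_1|\le V$, so that $E_1\le A|\Omega|V^p$. Summing \eqref{b3}, we see that
\[
X(q)\coloneqq(1+V)^q+\limsup_{\tau\to0}\ \tau\sum_{2\le i\le1/\tau}\io a_i|v_i|^q\dd x
\]
is finite for all $q\ge2$. We now sum \eqref{b1} from $i=2$ without a cut-off function. This gives \eqref{m1} for $2\le i\le1/\tau$, with $k=1$ and $Z=CpX(p+1)$. As in \eqref{m2}, it follows that $X(\nu p)\le CZ^\nu$ and $\int_0^1\io|u_t|^{p+1}\dd x\dd t\le Z$. The iteration of Subsection~\ref{moser} yields $u_t\in L^\infty(\Omega\times(0,1))$. Hence $\Delta u$ is bounded there as well, and \eqref{rate2} holds with $t_0=0$.

Conversely, assume that $|u_t|\le V$ a.\,e. The function $\tilde u(t)=\frac1t\int_0^tu(t')\dd t'$ is a weak solution of the Neumann problem $\Delta\tilde u(t)=(s(t)-s(0))/t$, whose right-hand side is bounded by $AV$. By \eqref{ell}, $\tilde u(t)\to u_0$ weakly in $W^{2,2}(\Omega)$ as $t\to0$, so that $u_0$ satisfies the first two conditions in \eqref{comp}. By \eqref{range}, $\xi^r(t)\le\max\{\lambda(\cdot,r),u_0+Vt-r\}$, and therefore
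\[
\Delta\tilde u(t)\le\rho_1\int_0^\Lambda\Big(V-\frac{r+\lambda(\cdot,r)-u_0}{t}\Big)^+\dd r.
\]
The numerator $r+\lambda(\cdot,r)-u_0$ vanishes for $r\le r_+$ and is positive for $r>r_+$. Hence the right-hand side converges boundedly to $\rho_1Vr_+$, and $\Delta u_0\le\rho_1Vr_+$. In the same way, $\Delta u_0\ge-\rho_1Vr_-$. This is \eqref{comp}, and the proof of Theorem~\ref{t2} is complete.

\end{document}
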